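\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{\bf Gelfand and Kolmogorov numbers of embeddings\\ of arbitrary unitary ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ and $F$ be symmetric norms on $\R^N$, and let $\Sc_E^N$ and $\Sc_F^N$ be the associated unitary ideals of real $N\times N$ matrices. We determine the Gelfand and Kolmogorov numbers of $\Sc_E^N\hookrightarrow\Sc_F^N$ for all $n\le N^2/2$, up to absolute constants and with no assumption on $E$ or $F$. In contrast with the case of Schatten classes, uniformly random subspaces need not be optimal: the largest factor they lose is of order $\max\{1,n/N\}^{1/4}$. Optimal subspaces are obtained by adding two-sided Gaussian sketches of suitable sizes, and every subspace is matched by one of this kind for all pairs of norms at once. We also find the exact cost, $\sqrt{\log(2+n/N)}$, of using one subspace for all norms, and show that approximation numbers can exceed both the Gelfand and the Kolmogorov numbers by a power of $N$.
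\end{abstract}

\tableofcontents

\section{Introduction and main results}

By a theorem of von Neumann, the matrix norms that are invariant under orthogonal multiplication from both sides are exactly the symmetric norms of the singular values. The resulting spaces, known as unitary ideals, are the non-commutative counterparts of symmetric sequence spaces \cite{Schatten,Bhatia}. The Schatten classes are the best known among them. Ky Fan, Lorentz, and Orlicz norms, as well as sums and intersections of Schatten classes, appear as soon as a spectrum is described by more than a single moment. For example, the unit ball of a Ky Fan norm models a nearly low-rank matrix perturbed by a matrix of small operator norm.

Since the work of Kashin \cite{Kashin} and Garnaev and Gluskin \cite{GG}, uniformly random subspaces have been the standard source of sections of small diameter. For codimension at most $N^2/2$ they give the optimal order for all Schatten norms. In this paper we find the optimal order for all unitarily invariant norms. The answer contains a term that is invisible on the Schatten scale, and a different family of subspaces is needed to attain it.

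\subsection{Gelfand and Kolmogorov numbers for unitary ideals}

A norm $E$ on $\R^N$ is \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates. We write $\Sc_E^N$ for $\R^{N\times N}$ with the norm $\|X\|_E:=\|\sigma(X)\|_E$, where $\sigma(X)$ is the non-increasing sequence of singular values. For a subspace $L\subset\R^{N\times N}$, put
\[
\rad(L;E,F):=\sup\{\|X\|_F: X\in L,\ \|X\|_E\le1\}.
\]
The Gelfand, Kolmogorov, and approximation numbers of the identity are
\begin{align*}
c_n(\Sc_E^N\hookrightarrow\Sc_F^N)&=\inf_{\codim L<n}\rad(L;E,F),\\
d_n(\Sc_E^N\hookrightarrow\Sc_F^N)&=\inf_{\dim L<n}\ \sup_{\|X\|_E\le1}\ \inf_{Y\in L}\|X-Y\|_F,\\
a_n(\Sc_E^N\hookrightarrow\Sc_F^N)&=\inf_{\rank A<n}\|\id-A\colon\Sc_E^N\to\Sc_F^N\|.
\end{align*}
The symbols $\lesssim$, $\gtrsim$, $\asymp$ without subscripts refer to absolute constants.

\subsubsection{Known results for Schatten classes}

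Following work of Gordon, K\"onig, and Sch\"utt \cite{GKS}, Carl and Defant \cite{CD} proved that
\[
c_n(\Sc_p^N\hookrightarrow\Sc_2^N)\asymp_p\min\{1,N^{3/2-1/p}n^{-1/2}\},\qquad 1\le p\le 2.
\]
Further pairs of exponents were treated by Hinrichs and Michels \cite{HM05}, Ch\'avez-Dom\'inguez and Kutzarova \cite{CDK}, Hinrichs, Prochno, and Vyb\'iral \cite{HPV}, and Prochno and Strzelecki \cite{PS}. The last paper, which is our starting point, compares the three sequences and conjectures that $a_n\asymp_{p,q}\max\{c_n,d_n\}$ for all Schatten embeddings. Its conjecture on Gelfand numbers in the quasi-Banach range was recently proved by Prochno \cite{P26}.

\subsubsection{Known results for other norms}

Summing norms and interpolation yield estimates for more general unitary ideals \cite{HM05,DMM} and symmetric sequence spaces \cite{HM06}. These are sharp under additional assumptions on the norms. For general convex bodies and the Euclidean diameter, random and optimal sections of proportional codimension are comparable \cite{GMT,V06}. We know of no earlier formula that is valid for all pairs of symmetric norms, for matrices or for sequences.

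\subsection{Main results}

For $x,s\in\R^N$, let $x\boxtimes s\in\R^N$ consist of the $N$ largest of the $N^2$ numbers $|x_ls_i|$, in non-increasing order. With $\one=(1,\dots,1)$, define
\begin{equation}\label{eq:norm}
\|x\|_{E,n,s}:=\|x\|_E+\frac{\sqrt n}{N}\Big(\|x\boxtimes s\|_E+\frac{\|\one\|_E}{\sqrt N}\,\|x\|_2\Big)
\end{equation}
and
\[
\Gamma_n(E,F;s):=\max_{x\ne0}\frac{\|x\|_F}{\|x\|_{E,n,s}},\qquad
\Gamma_n(E,F):=\min_{\|s\|_2\le1}\Gamma_n(E,F;s).
\]
These quantities involve only vectors in $\R^N$.

\begin{thmalpha}[Main result for Gelfand and Kolmogorov numbers]\label{thm:A}
Let $0<\delta\le1/2$ and $1\le n\le(1-\delta)N^2$. For all symmetric norms $E,F$ on $\R^N$,
\begin{align*}
\delta^{3/2}\,\Gamma_n(E,F)&\lesssim c_n(\Sc_E^N\hookrightarrow\Sc_F^N)\lesssim\Gamma_n(E,F),\\
\delta^{3/2}\,\Gamma_n(F^*,E^*)&\lesssim d_n(\Sc_E^N\hookrightarrow\Sc_F^N)\lesssim\Gamma_n(F^*,E^*).
\end{align*}
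\end{thmalpha}

Since $d_n(\Sc_E^N\hookrightarrow\Sc_F^N)=c_n(\Sc_{F^*}^N\hookrightarrow\Sc_{E^*}^N)$, Theorem~\ref{thm:A} follows at once from the next statement, in which the correspondence between $L$ and $s$ does not depend on the norms.

\begin{thmalpha}[Main result for subspaces]\label{thm:B}
Let $0<\delta\le1/2$ and $1\le n\le(1-\delta)N^2$.
\begin{enumerate}
\item For every $s\in\R^N$ with $\|s\|_2\le1$ there is a subspace $L$ with $\codim L<n$ such that
\[
\rad(L;E,F)\lesssim\Gamma_n(E,F;s)\quad\text{for all symmetric norms }E,F.
\]
\item For every subspace $L$ with $\codim L\le n$ there is $s\in\R^N$ with $\|s\|_2\le1$ such that
\[
\rad(L;E,F)\gtrsim\delta^{3/2}\,\Gamma_n(E,F;s)\quad\text{for all symmetric norms }E,F.
\]
\end{enumerate}
\end{thmalpha}

The subspace in the first part is the intersection of a uniformly random subspace of codimension $\lfloor n/2\rfloor$ with
\begin{equation}\label{eq:sketch}
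\{X: A_iXB_i^T=0\text{ for all }i\},
\end{equation}
where $A_i,B_i$ are independent Gaussian matrices with $\lfloor\sqrt n\,|s_i|/2\rfloor$ rows. The last theorem measures what is lost by simpler methods. The suprema in it run over all pairs of symmetric norms.

\begin{thmalpha}[Results for random, universal, and linear methods]\label{thm:C}
Let $1\le n\le N^2/2$.
\begin{enumerate}
\item If $L$ is uniformly distributed among the subspaces of codimension $n$, then $\E\rad(L;E,F)\asymp\Gamma_n(E,F;0)$ for all $E,F$, and
\[
\sup_{E,F}\frac{\E\rad(L;E,F)}{c_n(\Sc_E^N\hookrightarrow\Sc_F^N)}\asymp\max\Big\{1,\frac nN\Big\}^{1/4}.
\]
\item For a subspace chosen independently of the norms,
\[
\inf_{\codim L<n}\ \sup_{E,F}\frac{\rad(L;E,F)}{c_n(\Sc_E^N\hookrightarrow\Sc_F^N)}\asymp\sqrt{\log\Big(2+\frac nN\Big)}.
\]
\item If $N$ is large and $n=\lceil N^{9/5}\rceil$, there are $E,F$ for which $\Sc_E^N\hookrightarrow\Sc_F^N$ satisfies $c_n=d_n\asymp N^{-1/5}$ and $a_n\asymp1$.
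\end{enumerate}
\end{thmalpha}

\begin{remark}
For $E=\ell_p$ the term with $s$ in \eqref{eq:norm} can be dropped. Indeed, $\|x\boxtimes s\|_p\le\|x\|_p$ if $p\ge2$, and $\|x\boxtimes s\|_p\le N^{1/p-1/2}\|x\|_2$ if $p\le2$. Hence, for $1\le p\le\infty$, $n\le N^2/2$, and every $F$,
\[
c_n(\Sc_p^N\hookrightarrow\Sc_F^N)\asymp\max_{x\neq0}\frac{\|x\|_F}{\|x\|_p+\sqrt n\,N^{1/p-3/2}\|x\|_2}.
\]
Taking $F=\ell_q$ recovers the known orders in this range, with constants independent of $p$ and $q$.
\end{remark}

\subsection{Missing cases}

Our bounds do not match when $n/N^2\to1$. In particular, we do not settle \cite[Conjecture 1.3]{PS}, which concerns that regime for $2<p<q$. We do not treat quasi-norms, and we do not determine the approximation numbers for general $E,F$. The third part of Theorem~\ref{thm:C} shows that the relation $a_n\asymp\max\{c_n,d_n\}$ does not extend to all unitary ideals. It does not contradict the conjecture for Schatten classes.

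\subsection{Relation to recovery problems}

Suppose that a matrix in the unit ball of $\Sc_E^N$ is observed through a linear map with kernel $L$. The least possible worst-case error of recovery in $\Sc_F^N$ is at least $\rad(L;E,F)$, and minimizing $\|\cdot\|_E$ subject to the data gives at most twice this error. Theorem~\ref{thm:B} therefore says that Gaussian functionals together with sketches $X\mapsto A_iXB_i^T$ are as good, up to a constant, as any linear information. Such sketches are familiar from the estimation of matrix norms \cite{LNW}.

For an example, let $E=\mathsf K_\ell$ be the Ky Fan norm $\|x\|_{(\ell)}$, the sum of the $\ell$ largest of the $|x_l|$, and let $F=\ell_\infty$. By monotonicity, the maximum defining $\Gamma_n$ is attained at $x=(1,0,\dots,0)$. With $\tau=\sqrt n/N$ and $n\le N^2/2$, we get
\begin{equation}\label{eq:kyfan}
\Gamma_n(\mathsf K_\ell,\ell_\infty;s)=\frac1{1+\tau\|s\|_{(\ell)}+\tau\ell/\sqrt N},\qquad
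c_n(\Sc_{\mathsf K_\ell}^N\hookrightarrow\Sc_\infty^N)\asymp\frac1{1+\tau\sqrt\ell}.
\end{equation}
For $\ell=\lceil\sqrt N\,\rceil$ the optimal error is of order $\min\{1,N^{3/4}/\sqrt n\}$. With Gaussian functionals alone, the expected worst-case error stays of order $1$ even for $n=\lfloor N^2/2\rfloor$.

\subsection{Organization of the article}

Section~\ref{sec:prelim} lists the known results that we use. The two parts of Theorem~\ref{thm:B} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and Theorem~\ref{thm:C} in Section~\ref{sec:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and unitarily invariant norms}

Throughout, $\tau:=\sqrt n/N$, and $C$ is an absolute constant that may change between occurrences. For matrices, $\|\cdot\|_p$ is the Schatten norm, $\|\cdot\|$ is the operator norm, and $\langle X,Y\rangle=\Tr X^TY$. We write $X^{[k]}$ for the first $k$ columns of $X$, and $\widetilde X=\big(\begin{smallmatrix}0&X\\X^T&0\end{smallmatrix}\big)$.

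The following facts can be found in \cite{Bhatia}. We have $\|AXB\|_E\le\|A\|\|X\|_E\|B\|$ and $(\Sc_E^N)^*=\Sc_{E^*}^N$. Mirsky's inequality states that $\|\sigma(X)-\sigma(Y)\|_2\le\|X-Y\|_2$. \emph{Ky Fan dominance} states that if $\|x\|_{(K)}\le\|y\|_{(K)}$ for all $K\le N$, then $\|x\|_E\le\|y\|_E$ for every symmetric norm $E$. Also, $\|x\|_{(K)}/K$ is non-increasing in $K$. Directly from the definition,
\begin{equation}\label{eq:box}
\|x\boxtimes s\|_{(K)}=\max\Big\{\sum_i|s_i|\,\|x\|_{(k_i)}: k_i\in\{0,1,\dots\},\ \sum_ik_i\le K\Big\},\qquad K\le N.
\end{equation}

We need the non-commutative Grothendieck inequality of Pisier and Haagerup. The real form below follows by complexifying, taking real parts, and averaging the states.

\begin{lemma}[\cite{Haagerup}]\label{lem:groth}
Let $u$ be a bilinear form on $\R^{N\times N}$ with $|u(X,Y)|\le\|X\|\|Y\|$. There are positive semidefinite $\varrho_1,\varrho_2$ of trace one such that $|u(X,Y)|\lesssim|X|_\varrho|Y|_\varrho$, where $|X|_\varrho^2=\Tr(\varrho_1XX^T)+\Tr(\varrho_2X^TX)$.
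\end{lemma}

\subsection{Gaussian estimates}

We use Gaussian concentration and the Gaussian Poincar\'e inequality without further comment, together with three standard results.
\begin{enumerate}
\item[(G1)] \cite[Theorem II.13]{DS} Let $G$ be $d\times k$ with independent $\mathcal N(0,1/N)$ entries. With probability at least $1-2e^{-Nu^2/2}$, all $k$ eigenvalues of $|G|=(G^TG)^{1/2}$ are within $\sqrt{k/N}+u$ of $\sqrt{d/N}$.
\item[(G2)] \cite[Theorem 8.1.6]{V18} Let $(\xi_a)$ be a continuous process on a compact metric space $(T,d)$ with $\P(|\xi_a-\xi_b|>u\,d(a,b))\le2e^{-u^2/2}$ for all $u>0$. With probability at least $1-2e^{-u^2}$,
\[
\sup_{a,b}|\xi_a-\xi_b|\lesssim\int_0^\infty\sqrt{\log\mathcal N(T,d,\varepsilon)}\,d\varepsilon+u\operatorname{diam}T.
\]
\item[(G3)] \cite{CD}, \cite[Theorem 9.4.2]{V18} A uniformly random subspace $L\subset\R^{N\times N}$ of codimension $k\ge1$ satisfies $\E\rad(L;\ell_1,\ell_2)\lesssim\sqrt{N/k}$.
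\end{enumerate}
Since $\|x\|_1\|\one\|_E\le N\|x\|_E$, every $X$ in a subspace $L$ satisfies
\begin{equation}\label{eq:flat}
\tau\frac{\|\one\|_E}{\sqrt N}\|X\|_2\le\sqrt{n/N}\,\rad(L;\ell_1,\ell_2)\,\|X\|_E.
\end{equation}
Thus (G3) accounts for the last term in \eqref{eq:norm}.

To avoid logarithms in the lower bound, we use a theorem of Bandeira, Boedihardjo, and van Handel \cite[Lemma 2.5 and Theorem 2.7]{BBvH}. If $X$ is a centered self-adjoint Gaussian $d\times d$ matrix with $\|\E X^2\|\le\sigma^2$, and the covariance matrix of its entries has norm at most $v^2$, then
\begin{equation}\label{eq:bbvh}
\big(d^{-1}\E\Tr X^{2p}\big)^{1/(2p)}\le2\sigma+Cp^{3/4}\sqrt{v\sigma},\qquad p=1,2,\dots
\end{equation}

\begin{lemma}\label{lem:free}
Let $G$ be a centered Gaussian $N\times N$ matrix with $\E GG^T\preceq\sigma^2I$, $\E G^TG\preceq\sigma^2I$, and $\E\langle G,M\rangle^2\le v^2\|M\|_2^2$ for all $M$. Then
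\[
\E\sum_j(\sigma_j(G)-9\sigma)_+\lesssim Nv\qquad\text{and}\qquad\E\|G\|_3^3\lesssim N\sigma^3.
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be a uniformly chosen singular value of $G$. Apply \eqref{eq:bbvh} to $\widetilde G$, whose parameters are at most $\sigma$ and $\sqrt2v$. This gives $(\E\lambda^{2p})^{1/(2p)}\le3\sigma+Cp^{3/2}v$. Hence $\P(\lambda>9\sigma+3Cp^{3/2}v)\le3^{-2p}$ for all $p$, and so $\E(\lambda-9\sigma)_+\lesssim v$. For the second claim, Wick's formula gives $\E\Tr\widetilde G^4\le3\Tr(\E\widetilde G^2)^2$, so $\E\lambda^4\le3\sigma^4$.
\end{proof}

\section{Gelfand numbers: the upper bound}\label{sec:upper}

The main point is that the singular values of a matrix in \eqref{eq:sketch} cannot decay quickly. Let $m\le N$ and $d_1,\dots,d_m\in\{1,\dots,N\}$. Put $t_i=d_i/N$ and $t=(t_1,\dots,t_m,0,\dots,0)\in\R^N$. Let $A_i,B_i$ be independent $d_i\times N$ matrices with independent $\mathcal N(0,1/N)$ entries.

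\begin{proposition}\label{prop:sketch}
With probability at least $1-e^{-N}$, every $X$ with $A_iXB_i^T=0$ for all $i\le m$ satisfies
\[
\|\sigma(X)\boxtimes t\|_{(K)}\lesssim\|X\|_{(K)}\qquad\text{for all }K\le N.
\]
\end{proposition}

\subsection{A uniform bound on singular values}

Let $\mathcal V_k$ be the set of $U\in\R^{N\times k}$ with $U^TU=I$. For $U\in\mathcal V_k$, put
\[
e_i(U)^2:=\sum_{l=1}^k\Big(\big|\sigma_l(A_iU)-\sqrt{t_i}\big|-\sqrt{k/N}\Big)_+^2,
\]
where $\sigma_l(A_iU)=0$ for $l>d_i$.

\begin{lemma}\label{lem:uniform}
With probability at least $1-e^{-N}/2$,
\begin{equation}\label{eq:event}
\sum_{i=1}^me_i(U)^2\le Ck\qquad\text{for all }k\le N\text{ and }U\in\mathcal V_k.
\end{equation}
\end{lemma}

\begin{proof}
Fix $k$ and stack the $A_i$ into one matrix $A$. Write $e(U):=(\sum_ie_i(U)^2)^{1/2}=\varphi(AU)$. The function $\varphi$ is invariant under right multiplication by orthogonal matrices, and it is $1$-Lipschitz for $\|\cdot\|_2$ by Mirsky's inequality. For a fixed $U_0$, (G1) gives $\E e_i(U_0)^2\le4k/N$. Hence $\E e(U_0)\le2\sqrt k$, and $e(U_0)\le C\sqrt k$ with probability at least $1-2e^{-4kN}$.

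To bound the increments we adapt a conditioning argument of Schechtman \cite{Schechtman}. Given $U,U'\in\mathcal V_k$, choose an orthogonal $O$ such that $U^TU'O$ is positive semidefinite. Then
\[
\|U-U'O\|^2=2-2\sigma_k(U^TU')\le\|U-U'\|^2,
\]
as one sees by applying $U-U'$ to a unit vector $z$ with $\|U^TU'z\|_2=\sigma_k(U^TU')$. Put $U_\pm=(U\pm U'O)/2$. Since $U_+^TU_-=0$, the matrices $AU_+$ and $AU_-$ are independent. Given $AU_+$, the difference
\[
e(U)-e(U')=\varphi(AU_++AU_-)-\varphi(AU_+-AU_-)
\]
is distributed as an odd, $2\|U_-\|$-Lipschitz function of an independent copy of $A$. So $\sqrt N\,e(U)$ satisfies the hypothesis of (G2) for the operator norm on $\mathcal V_k$. The covering numbers are at most $(1+2/\varepsilon)^{Nk}$, and the diameter is at most $2$. Thus $\sup_U|e(U)-e(U_0)|\le C\sqrt k$ with probability at least $1-2e^{-4kN}$. A union bound over $k$ finishes the proof.
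\end{proof}

\subsection{Approximate left inverses}

Let $J_k=(I_k\ \ 0)\in\R^{k\times N}$. The next lemma controls all initial segments of columns at once. This is why no logarithm appears when the singular values of $X$ are spread over many scales.

\begin{lemma}\label{lem:inverse}
Assume \eqref{eq:event}. Let $U$ be an orthogonal $N\times N$ matrix and let $k_i\ge0$ be integers with $\sum_ik_i\le K\le N$. There are matrices $\Theta_i$ such that $\Delta_i:=\Theta_iA_iU-\sqrt{t_i}\,J_{k_i}$ satisfy
\[
\sum_i\|\Delta_i^{[k]}\|_2^2\le\frac14\sum_it_i\min\{k,k_i\}+C\min\{k,K\}\qquad\text{for all }k\le N.
\]
\end{lemma}

\begin{proof}
Ignore the indices with $k_i=0$, and add zero rows to each $A_i$ to make it $N\times N$. Fix $i$, and write $G=A_iU$, $G_1=G^{[k_i]}$, and $\eta=1/16$. Let
\[
G_1^TG_1+\eta t_iI=R^TR
\]
be the Cholesky factorization, with $R$ upper triangular and with positive diagonal. Define $\Theta_i=R^{-T}G_1^T$. Then
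\[
\|\Theta_i\|\le1,\qquad\|R^{-1}\|\le(\eta t_i)^{-1/2},\qquad\Theta_iG_1=R-\eta t_iR^{-T}.
\]
The case $k=1$ of \eqref{eq:event} gives $\|A_i\|\le C$. Hence $\|\Delta_i\|_2^2\le Ck_i$, and the sum in the lemma is always at most $CK$. It remains to prove the estimate with $Ck$ as its last term.

Fix $k$. Polar decomposition gives $G^{[k]}=\sqrt{t_i}\,O+M$, with $O\in\mathcal V_k$ and $M=O(|G^{[k]}|-\sqrt{t_i}I)$. The matrix $M$ is the sum of a matrix of operator norm at most $\sqrt{k/N}$ and one of Hilbert--Schmidt norm $e_i(U^{[k]})$. Therefore
\begin{equation}\label{eq:small}
\|Q_1MQ_2\|_2\le\varepsilon_i:=\sqrt{k_ik/N}+e_i(U^{[k]})
\end{equation}
whenever $Q_1,Q_2$ are contractions and one of them has rank at most $k_i$.

\emph{Step 1: the first $j=\min\{k,k_i\}$ columns.} Put $t'=(1+\eta)t_i$. We have
\[
\Theta_iG_1-\sqrt{t_i}I=(R-\sqrt{t'}I)+\big((\sqrt{t'}-\sqrt{t_i})I-\eta t_iR^{-T}\big),
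\]
and the second summand has operator norm at most $(\eta/2+\sqrt\eta)\sqrt{t_i}\le\sqrt{t_i}/3$. By triangularity, the first $j$ columns of $R$ are supported in its leading $j\times j$ block $R_j$, and $S:=R_j^TR_j=(G^{[j]})^TG^{[j]}+\eta t_iI$. Applying $r\ge1+\log r$ to the diagonal entries of $R_j/\sqrt{t'}$, we get
\[
\|R_j-\sqrt{t'}I\|_2^2=\Tr S-2\sqrt{t'}\Tr R_j+jt'\le t'\Tr\psi(S/t'),\qquad\psi(y):=y-1-\log y.
\]
The function $z\mapsto\psi\big((z^2+\eta)/(1+\eta)\big)$ is smooth on $[0,\infty)$, vanishes to second order at $1$, and grows quadratically. So it is at most $C(z-1)^2$. By Mirsky's inequality and \eqref{eq:small},
\[
\|R_j-\sqrt{t'}I\|_2^2\le C\sum_{l\le j}\big(\sigma_l(G^{[j]})-\sqrt{t_i}\big)^2\le C\|M^{[j]}\|_2^2\le C\varepsilon_i^2.
\]
It follows that $\|\Delta_i^{[j]}\|_2^2\le\frac29t_ij+C\varepsilon_i^2$.

\emph{Step 2: the remaining columns.} If $k>k_i$, split $G^{[k]}=(G_1\ G_2)$, $O=(O_1\ O_2)$, and $M=(M_1\ M_2)$ after column $k_i$. Since $O_1^TO_2=0$, we have $G_1^TO_2=M_1^TO_2$. The remaining columns of $\Delta_i^{[k]}$ are thus
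\[
\Theta_iG_2=\Theta_iM_2+\sqrt{t_i}\,R^{-T}M_1^TO_2.
\]
By \eqref{eq:small}, their Hilbert--Schmidt norm is at most $(1+\eta^{-1/2})\varepsilon_i$.

Finally, $\sum_i\varepsilon_i^2\le2Kk/N+Ck\le Ck$ by \eqref{eq:event}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sketch}]
Assume that both $(A_i)$ and $(B_i)$ satisfy \eqref{eq:event}. Let $X=U\Sigma V^T$ be as in the statement, with $\Sigma=\diag(x)$ and $x=\sigma(X)$, and let $\sum_ik_i\le K$. Lemma~\ref{lem:inverse} gives $\Theta_i,\Delta_i$ for $(A_i),U$ and $\Theta_i',\Delta_i'$ for $(B_i),V$. In the Hilbert space direct sum of the spaces $\R^{k_i\times N}$, consider
\[
a=(\sqrt{t_i}J_{k_i}\Sigma^{1/2})_i,\qquad b=(\Delta_i\Sigma^{1/2})_i,\qquad b'=(\Delta_i'\Sigma^{1/2})_i.
\]
Then
\[
\langle a+b,a+b'\rangle=\sum_i\Tr\big(\Theta_iA_iXB_i^T(\Theta_i')^T\big)=0.
\]
This means that $|2a+b+b'|=|b-b'|$. Hence $2|a|\le|b+b'|+|b-b'|$, and so $|a|^2\le|b|^2+|b'|^2$. On the other hand, $|a|^2=\sum_it_i\|x\|_{(k_i)}$, and summation by parts with $x_{N+1}=0$ gives
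\[
|b|^2=\sum_{k=1}^N(x_k-x_{k+1})\sum_i\|\Delta_i^{[k]}\|_2^2\le\frac14|a|^2+C\|x\|_{(K)}.
\]
The same bound holds for $b'$. Therefore $|a|^2\le4C\|x\|_{(K)}$, and \eqref{eq:box} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}, part 1]
We may assume that $s$ is non-negative and non-increasing. Let $d_i=\lfloor\sqrt n\,s_i/2\rfloor$, and apply Proposition~\ref{prop:sketch} to the non-zero $d_i$. The space \eqref{eq:sketch} has codimension at most $\sum_id_i^2\le n/4$. Since $\tau s_i\le2t_i+2/N$, \eqref{eq:box} shows that each of its elements satisfies
\[
\tau\|\sigma(X)\boxtimes s\|_{(K)}\le2\|\sigma(X)\boxtimes t\|_{(K)}+2\|X\|\lesssim\|X\|_{(K)},\qquad K\le N.
\]
By (G3) there is a subspace $L_0$ of codimension $\lfloor n/2\rfloor$ with $\rad(L_0;\ell_1,\ell_2)\lesssim\sqrt{N/n}$; this is trivial for $n=1$. Let $L$ be the intersection of the two spaces, so that $\codim L<n$. Ky Fan dominance and \eqref{eq:flat} give $\|\sigma(X)\|_{E,n,s}\lesssim\|X\|_E$ for all $X\in L$ and all $E$. Hence $\|X\|_F\lesssim\Gamma_n(E,F;s)\|X\|_E$ on $L$.
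\end{proof}

\section{Gelfand numbers: the lower bound}\label{sec:lower}

Given $L$ and $x$, we map a random matrix with singular values roughly $x$ into $L$ and estimate the correction that this requires. The sequence $s$ will describe the singular values of the correction to a single random rank-one matrix.

\subsection{A change of density}

We first spread the correction evenly over rows and columns. The argument is a regularized form of the determinant method behind Lewis' change of density \cite{Lewis}.

\begin{lemma}\label{lem:density}
Let $\codim L=m$ and $\mu>0$. There are matrices $0\prec D_1,D_2\preceq I$ with $\Tr D_i\ge N-m/\mu$ such that an orthonormal basis $(V_a)_{a\le m}$ of $D_1L^\perp D_2$ satisfies
\[
D_1\Big(\sum_aV_aV_a^T\Big)D_1\preceq\mu I,\qquad D_2\Big(\sum_aV_a^TV_a\Big)D_2\preceq\mu I.
\]
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Fix an orthonormal basis $(Z_a)$ of $L^\perp$. For $W_1,W_2\succ0$, consider
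\[
\log\det\big(\Tr(Z_a^TW_1Z_bW_2)\big)_{a,b}+\mu\sum_{i=1,2}\Tr\big(W_i^{-1}+\log W_i\big).
\]
The first term is at least $m\sum_i\log\lambda_{\min}(W_i)$. So the function tends to infinity when an eigenvalue of $W_1$ or $W_2$ tends to $0$ or $\infty$, and it has a minimizer. Put $D_i=W_i^{1/2}$ at that point.

A change of basis of $L^\perp$ alters the first term by a constant. We may thus compute derivatives in the basis for which $D_1Z_aD_2=V_a$. Replace $W_1$ by $D_1(I+uH)D_1$ with $H$ symmetric, and differentiate at $u=0$. This gives
\[
\sum_aV_aV_a^T=\mu(W_1^{-1}-I).
\]
Hence $W_1\preceq I$ and $D_1(\sum_aV_aV_a^T)D_1=\mu(I-W_1)\preceq\mu I$. Moreover, $\Tr(I-D_1)\le\Tr(W_1^{-1}-I)=m/\mu$. The argument for $D_2$ is the same.
\end{proof}

\subsection{Ky Fan norms of independent sums}

The next estimate is in the spirit of the non-commutative Rosenthal inequality \cite{JX}. The assumption on the covariance makes the constant independent of $K$ and $N$. The proof compares the sum with a Gaussian matrix, as in \cite{BvH}; we use Lindeberg's replacement method.

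\begin{lemma}\label{lem:rosenthal}
Let $\theta>0$, and let $Z$ be a random $N\times N$ matrix with the same law as $-Z$ such that
\[
\E ZZ^T\preceq\frac{\theta^2}NI,\qquad\E Z^TZ\preceq\frac{\theta^2}NI,\qquad\E\langle Z,M\rangle^2\le\frac{\|M\|_2^2}{N^2}\quad\text{for all }M.
\]
There is $s\in\R^N$ with $\|s\|_2\le1$ such that, for independent copies $Z_l$ of $Z$, all $K\le N$, and all $x\in[0,\infty)^N$ with at most $K$ non-zero coordinates,
\[
\E\Big\|\sum_lx_lZ_l\Big\|_{(K)}\lesssim\|x\|_2+\theta\|x\boxtimes s\|_{(K)}+\theta\frac K{\sqrt N}\|x\|_2.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the sequence $s$.} For $r>0$ let $\omega_r(u)=\min\{u,u^3/r^2\}$ and
\[
\Psi(r):=\E\sum_j\omega_r(\sigma_j(Z))+N\omega_r(\theta/\sqrt N).
\]
The function $\Psi$ is positive, continuous, and non-increasing. Since $\int_0^\infty\omega_r(u)\,dr=2u^2$, we have $\int_0^\infty\Psi\le4\theta^2$. For $j\ge1$ let $\rho_j>0$ be the solution of $\Psi(\rho_j)=j\rho_j$. The sequence $(\rho_j)$ decreases, and
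\[
\#\{j:\rho_j\ge r\}=\lfloor\Psi(r)/r\rfloor,\qquad\sum_j\rho_j^2\le2\int_0^\infty\Psi\le8\theta^2.
\]
Set $s_j=\rho_j/(3\theta)$ for $j\le N$. For $x\ne0$, put
\[
y:=\theta\|x\|_2/\sqrt N+3\theta\,(x\boxtimes s)_K.
\]
Fewer than $K$ pairs $(l,j)$ with $j\le N$ satisfy $x_l\rho_j\ge y$. Since $K\le N$ and $(\rho_j)$ decreases, no pair with $j>N$ does. Therefore
\begin{equation}\label{eq:count}
\sum_{l:\,x_l>0}x_l\Psi(y/x_l)\le y\sum_{l:\,x_l>0}\big(1+\#\{j:x_l\rho_j\ge y\}\big)\le2Ky.
\end{equation}

\emph{Step 2: a test function.} Let $f$ be the convolution of $(|u|-10)_+$ with a smooth even probability density supported in $[-1,1]$. Then $f$ is even and convex, $|f'|\le1$, $f''\in C_c^\infty$, and $(|u|-10)_+\le f(u)\le(|u|-9)_+$. The function
\[
\Phi(S):=y\sum_jf(\sigma_j(S)/y)=\frac y2\Tr f(\widetilde S/y)
\]
is convex and $1$-Lipschitz for $\|\cdot\|_1$, and
\begin{equation}\label{eq:test}
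\|S\|_{(K)}\le10Ky+\Phi(S).
\end{equation}
Write $f''(u)=\int e^{i\zeta u}h(\zeta)\,d\zeta$ with $h$ a Schwartz function. Duhamel's formula gives
\[
D^2\Phi(S)[B,B']=\frac1{2y}\int h(\zeta)\int_0^1\Tr\big(e^{i\zeta u\widetilde S/y}\widetilde B\,e^{i\zeta(1-u)\widetilde S/y}\widetilde{B'}\big)\,du\,d\zeta.
\]
Applying H\"older's inequality to this formula and to its derivative, we obtain
\begin{equation}\label{eq:derivatives}
|D^2\Phi(S)[B,B']|\le\frac Cy\|B\|\|B'\|_1,\qquad|D^3\Phi(S)[B,B,B]|\le\frac C{y^2}\|B\|_3^3.
\end{equation}

\emph{Step 3: replacement.} Fix a matrix $S$ and an index $l$ with $x_l>0$, and put $\mathcal H=D^2\Phi(S)$. Split $\xi=x_lZ_l$ as $\xi'+\xi''$, where $\xi'$ is the part of the singular value decomposition with singular values at most $y$. Then $\E\xi'=0$ by symmetry. The Lipschitz bound and Taylor's formula give
\[
\E\Phi(S+\xi)\le\Phi(S)+\tfrac12\E\mathcal H[\xi',\xi']+Cy^{-2}\E\|\xi'\|_3^3+\E\|\xi''\|_1.
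\]
Truncation changes the covariance, but convexity lets us restore it. Indeed, $\mathcal H[\xi'',\xi'']\ge0$ and $\|\xi'\|\le y$, so by \eqref{eq:derivatives},
\[
\mathcal H[\xi',\xi']\le\mathcal H[\xi,\xi]-2\mathcal H[\xi',\xi'']\le\mathcal H[\xi,\xi]+C\|\xi''\|_1.
\]
Let $\gamma$ be a centered Gaussian matrix with the covariance of $\xi$. By Taylor's formula and Lemma~\ref{lem:free},
\[
\E\Phi(S+\gamma)\ge\Phi(S)+\tfrac12\E\mathcal H[\xi,\xi]-Cy^{-2}N(x_l\theta/\sqrt N)^3.
\]
Since $x_l\theta/\sqrt N\le y$, the last three displays combine to
\[
\E\Phi(S+\xi)\le\E\Phi(S+\gamma)+Cx_l\Psi(y/x_l).
\]
Replace the summands $x_lZ_l$ by independent Gaussian matrices one at a time, conditioning on the others. By \eqref{eq:count},
\[
\E\Phi\Big(\sum_lx_lZ_l\Big)\le\E\Phi(G)+CKy,
\]
where $G$ is Gaussian with the covariance of $\|x\|_2Z$. Lemma~\ref{lem:free}, with $\sigma=y$ and $v=\|x\|_2/N$, gives $\E\Phi(G)\lesssim\|x\|_2$. The claim now follows from \eqref{eq:test} and $K(x\boxtimes s)_K\le\|x\boxtimes s\|_{(K)}$.
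\end{proof}

\subsection{Random elements of a given subspace}

\begin{proof}[Proof of Theorem~\ref{thm:B}, part 2]
Apply Lemma~\ref{lem:density} with $\mu=4n/(\delta N)$. Let $\mathcal D(Y)=D_1YD_2$, and let $P$ be the orthogonal projection onto $\mathcal D(L^\perp)$. Since $\mathcal D$ is self-adjoint, $\mathcal D(\id-P)$ takes values in $L$. Its trace as an operator on $\R^{N\times N}$ satisfies
\begin{equation}\label{eq:trace}
\Tr\big(\mathcal D(\id-P)\big)\ge\Tr D_1\Tr D_2-n\ge(1-\delta/4)^2N^2-n\ge\delta N^2/2.
\end{equation}
The operator $T=\mathcal DP$ is a contraction for $\|\cdot\|_2$.

Let $G,H$ be independent $N\times N$ matrices with independent $\mathcal N(0,1/N)$ entries and columns $g_l,h_l$. By (G1), $\E\|G\|^4\le C$. The matrices $Z_l=T(g_lh_l^T)$ are independent and identically distributed, with a symmetric law. The covariance of $g_lh_l^T$ is $N^{-2}\id$, so
\[
\E Z_lZ_l^T=N^{-2}\sum_aD_1V_aD_2^2V_a^TD_1\preceq\mu N^{-2}I,
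\]
and likewise for $Z_l^TZ_l$. Thus Lemma~\ref{lem:rosenthal} applies with $\theta=2\tau/\sqrt\delta$. Let $s$ be the sequence it provides; it does not depend on $E$ or $F$.

Fix a non-zero, non-negative, non-increasing $x\in\R^N$, and put
\[
Y=G\diag(x)H^T,\qquad w=x+\theta\Big(x\boxtimes s+\frac{\|x\|_2}{\sqrt N}\one\Big).
\]
The three vectors that make up $w$ are non-negative and non-increasing, so their Ky Fan norms add.

\emph{Step 1: one Ky Fan norm.} We claim that
\begin{equation}\label{eq:oneK}
\E\|TY\|_{(K)}\lesssim\|w\|_{(K)},\qquad K\le N.
\end{equation}
For the part $\sum_{l\le K}x_lZ_l$ of $TY$ this is Lemma~\ref{lem:rosenthal}, because $(\sum_{l\le K}x_l^2)^{1/2}\le\|x\|_{(K)}$. Let $S=\sum_{l>K}x_lZ_l$. Given $G$ and unit vectors $u,v$, the variable $\langle S,uv^T\rangle$ is centered Gaussian with variance at most $x_K^2\|G\|^2/N$, since $\|T^*(uv^T)\|_2\le1$. Taking the maximum over two $1/4$-nets of the sphere, each of size at most $9^N$, gives $\E\|S\|\lesssim x_K$. Hence $\E\|S\|_{(K)}\lesssim Kx_K\le\|x\|_{(K)}$, which proves \eqref{eq:oneK}.

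\emph{Step 2: all Ky Fan norms.} As a function of $(G,H)$, the quantity $\|TY\|_{(K)}$ is locally Lipschitz, with squared gradient at most $Kx_1^2(\|G\|^2+\|H\|^2)$. By the Poincar\'e inequality, its standard deviation is at most $Cx_1\sqrt{K/N}\le C\sqrt{K/N}\,\|w\|_{(K)}$. Let
\[
\Lambda:=\max_{K\le N}\frac{\|TY\|_{(K)}}{\|w\|_{(K)}}.
\]
Restricting $K$ to powers of two changes this maximum by a factor of at most $2$. So \eqref{eq:oneK} gives
\[
(\E\Lambda^2)^{1/2}\lesssim1+\sum_{j\ge0:\,2^j\le N}\sqrt{2^j/N}\lesssim1.
\]
By Ky Fan dominance, the matrix $X=\mathcal D(Y)-TY\in L$ satisfies
\[
\|X\|_E\le(\|G\|\|H\|+\Lambda)\|w\|_E.
\]

\emph{Step 3: the norm in $F$.} Choose $z$ with $\|z\|_{F^*}=1$ and $\langle x,z\rangle=\|x\|_F$. The matrices $g_lh_l^T$ are independent and centered, with covariance $N^{-2}\id$. By \eqref{eq:trace},
\[
\E\langle X,G\diag(z)H^T\rangle=\langle x,z\rangle N^{-2}\Tr\big(\mathcal D(\id-P)\big)\ge\frac\delta2\|x\|_F.
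\]
The left-hand side is at most
\[
\rad(L;E,F)\,\E\big(\|X\|_E\|G\|\|H\|\big)\lesssim\rad(L;E,F)\|w\|_E\lesssim\delta^{-1/2}\rad(L;E,F)\|x\|_{E,n,s}.
\]
Both $\|x\|_F$ and $\|x\|_{E,n,s}$ are invariant under permutations and sign changes, so taking the supremum over $x$ proves the claim.
\end{proof}

\section{Random, universal, and linear methods}\label{sec:C}

\subsection{Uniformly random subspaces}

\begin{proof}[Proof of Theorem~\ref{thm:C}, part 1]
The bound $\E\rad(L;E,F)\lesssim\Gamma_n(E,F;0)$ follows from \eqref{eq:flat} and (G3).

For the converse, let $x$ attain $\Gamma_n(E,F;0)$, and let $X$ be the orthogonal projection of $Y=\diag(x)$ onto $L$. By rotation invariance,
\[
X=\alpha Y+\sqrt{\alpha(1-\alpha)}\,\|x\|_2\,\Xi,
\]
where $\alpha\in[0,1]$, $\E(1-\alpha)=\tau^2\le1/2$, and $\Xi$ is uniform on the unit sphere of $Y^\perp$ and independent of $\alpha$. Realize $\Xi$ as the normalized projection of a standard Gaussian matrix onto $Y^\perp$. Jensen's inequality and (G1) then give $\E\|\Xi\|\lesssim N^{-1/2}$, so $\E\|X\|_E\lesssim\|x\|_{E,n,0}$.

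We have $\P(\alpha\ge1/4)\ge1/3$. Since $\Xi$ has a symmetric law, $\|X\|_F\ge\alpha\|x\|_F$ with conditional probability at least $1/2$ given $\alpha$. Together with Markov's inequality for $\|X\|_E$, this shows that $\rad(L;E,F)\gtrsim\Gamma_n(E,F;0)$ with probability at least $1/12$.

Next let $\|s\|_2\le1$ and $x\in\R^N$, and let $x'$ consist of the $K$ largest coordinates of $x$ in absolute value. Then
\[
\tau\|x\boxtimes s\|_{(K)}\le\tau\sqrt K\|x'\|_2\le\tau\sqrt{K\|x\|_{(K)}\|x\|_2}\le\Big(\frac nN\Big)^{1/4}\Big(\|x\|_{(K)}+\tau\frac K{\sqrt N}\|x\|_2\Big).
\]
Ky Fan dominance yields
\begin{equation}\label{eq:gap}
\Gamma_n(E,F)\le\Gamma_n(E,F;0)\lesssim\max\{1,n/N\}^{1/4}\,\Gamma_n(E,F).
\end{equation}
For $n\ge N$, \eqref{eq:kyfan} with $\ell=\lceil\sqrt N/\tau\rceil\le N$ shows that the factor $(n/N)^{1/4}$ is attained up to a constant.
\end{proof}

\subsection{One subspace for all norms}

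\begin{proof}[Proof of Theorem~\ref{thm:C}, part 2]
For $n\le4N$, use Theorem~\ref{thm:B} with $s=0$ and \eqref{eq:gap}. Let $n>4N$, $j_0=\lceil\tau^{-2}\rceil$, and $u_j=\max\{j,j_0\}^{-1/2}$ for $j\le N$. Then $1\le\|u\|_2^2\le1+\log(n/N)$.

Any non-negative, non-increasing $s$ with $\|s\|_2\le1$ satisfies $s_j\le u_j$ for $j>j_0$ and $\tau\sum_{j\le j_0}s_j\le\sqrt2$. By \eqref{eq:box},
\[
\tau\|x\boxtimes s\|_{(K)}\le\sqrt2\|x\|_{(K)}+\tau\|x\boxtimes u\|_{(K)}.
\]
Hence $\Gamma_n(E,F;u/\|u\|_2)\lesssim\|u\|_2\,\Gamma_n(E,F)$ for all $E,F$. Theorems~\ref{thm:A} and~\ref{thm:B} give the upper bound.

Conversely, suppose that $\codim L<n$ and $\rad(L;E,F)\le\Lambda\,c_n(\Sc_E^N\hookrightarrow\Sc_F^N)$ for all $E,F$. Let $s$ be associated with $L$ by Theorem~\ref{thm:B}. By \eqref{eq:kyfan},
\[
\frac1{\tau\ell}+\frac{\|s\|_{(\ell)}}\ell+\frac1{\sqrt N}\gtrsim\frac1{\Lambda\sqrt\ell},\qquad 1\le\ell\le N.
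\]
Take Euclidean norms over $j_0\le\ell\le N$. The left-hand side gives at most an absolute constant, by Hardy's inequality for the middle term. The right-hand side gives at least $\Lambda^{-1}\sqrt{\log(n/(2N))}$.
\end{proof}

\subsection{Approximation numbers}

\begin{proof}[Proof of Theorem~\ref{thm:C}, part 3]
Let $\ell=\lceil N^{3/5}\rceil$, $E=\mathsf K_\ell$, and $F=E^*$. Then $c_n=d_n$ by duality. Also,
\[
\|x\|_\infty\le\|x\|_F=\max\{\|x\|_\infty,\|x\|_1/\ell\}\le\max\{\|x\|_\infty,N\ell^{-2}\|x\|_E\}.
\]
Thus $a_n\le1$, and \eqref{eq:kyfan} gives $c_n\asymp N^{-1/5}$.

Suppose that $\rank A<n$ and $a:=\|\id-A\colon\Sc_E^N\to\Sc_F^N\|\le1/2$. Then $\langle A(uv^T),uv^T\rangle\ge1/2$ for all unit vectors $u,v$, and
\[
|\langle AX,Y\rangle|\le(N+a\ell^2)\|X\|\|Y\|.
\]
Apply Lemma~\ref{lem:groth}, and let $\Pi_i$ be the spectral projection of $\varrho_i$ for $[0,2/N]$. It has rank at least $N/2$. On the space $\Pi_1\R^{N\times N}\Pi_2$ we have $|X|_\varrho^2\le4\|X\|_2^2/N$. The orthogonal compression of $A$ to this space therefore has Euclidean operator norm at most $C(1+a\ell^2/N)$. Its rank is less than $n$, and its trace, computed in a basis of rank-one matrices, is at least $N^2/8$. Hence
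\[
N^{1/5}\asymp\frac{N^2}n\lesssim1+a\frac{\ell^2}N\asymp1+aN^{1/5},
\]
and $a\gtrsim1$ for large $N$.
\end{proof}

\end{document}
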